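\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear,round]{natbib}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\M}{\mathcal{M}^{p\times p}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\truecov}{\Sigma^*}
\newcommand{\trueprec}{\Theta^*}
\newcommand{\estcov}{\widehat\Sigma}
\newcommand{\estprec}{\widehat\Theta}
\newcommand{\Ldiv}{L^{\mathrm{ssym}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\argmin}{argmin}

\title{Covariance Estimation with Nonnegative Partial Correlations:\\ A Short Proof of Consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}

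\begin{document}
\maketitle

\begin{abstract}
Soloff, Guntuboyina and Jordan proved that the Gaussian maximum likelihood estimator under nonnegative partial correlations has symmetrized Stein loss of order at most $\gamma\sqrt{(\log p)/n}$, where $1-1/\gamma$ is the largest population correlation. We give a short, self-contained proof of their theorem. It compares the sample and population covariance matrices two variables at a time, and its only probabilistic input is the chi-squared tail bound. The parameter $\gamma$ never enters, so we also remove it from both the error bound and the sample size requirement.
\end{abstract}

\section{Introduction}\label{sec-intro}

Suppose we observe $n$ independent draws from $\cn(0,\truecov)$ in dimension $p\ge 2$, arranged as the rows of a matrix $X\in\R^{n\times p}$, and wish to estimate the positive definite matrix $\truecov$ or its inverse $\trueprec$. The partial correlations of this distribution are all nonnegative exactly when $\trueprec$ belongs to the convex cone of symmetric \emph{$M$-matrices},
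\[
\M:=\left\{\Theta\in\R^{p\times p}:\ \Theta=\Theta^\TT,\ \Theta\succeq 0,\ \Theta_{jk}\le 0\text{ for all }j\ne k\right\}.
\]
Here $\succeq$ is the positive semidefinite (PSD) order. With $S:=n^{-1}X^\TT X$ and $\ip{A}{B}:=\sum_{j,k}A_{jk}B_{jk}$, the maximum likelihood estimator (MLE) over this cone is
\begin{equation}\label{eq-mle}
\estprec:=\argmin_{\Theta\in\M}f(\Theta),\qquad f(\Theta):=\ip{\Theta}{S}-\log\det\Theta,
\end{equation}
where $f=+\infty$ at singular matrices. We put $\estcov:=\estprec^{-1}$. Two observations suffice for the minimizer to exist and be unique almost surely, however large $p$ is \citep{slawski2015,lauritzen2019}.

\citet{soloff2020} measured the accuracy of $\estprec$ by the \emph{symmetrized Stein loss}
\begin{equation}\label{eq-loss}
\Ldiv(\estprec,\trueprec):=\frac{1}{2p}\ip{\estprec-\trueprec}{\truecov-\estcov}
=\frac{\ip{\estprec}{\truecov}+\ip{\trueprec}{\estcov}}{2p}-1 .
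\end{equation}
Their main result (their Theorem~1) provides universal constants $c_1,c_2,c_3>0$ such that, if $\trueprec\in\M$ and $n\ge c_1\gamma^2\log p$, then with probability at least $1-c_3p^{-2}$,
\begin{equation}\label{eq-sgj}
\Ldiv(\estprec,\trueprec)\le c_2\,\gamma\sqrt{\frac{\log p}{n}},
\qquad\text{where}\quad
\gamma:=\Bigg(1-\max_{j\ne k}\frac{\truecov_{jk}}{\sqrt{\truecov_{jj}\truecov_{kk}}}\Bigg)^{-1}.
\end{equation}

This paper gives a simpler proof of \eqref{eq-sgj}, which yields the same statement with $\gamma$ replaced by one. The idea is as follows. When $p>n$, the singular matrix $S$ cannot be within a factor $1\pm\delta$ of $\truecov$ in the PSD order for any $\delta<1$. All of its $2\times2$ principal submatrices, however, are within such a factor of their population counterparts, with $\delta$ of order $\sqrt{(\log p)/n}$. For inner products with $M$-matrices, this pairwise comparison is as good as the full one, and \eqref{eq-loss} involves only such inner products.

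Apart from \citet{soloff2020}, the closest earlier result is due to \citet[Theorem~3]{pavez2022}. He obtained the rate $\sqrt{(\log p)/n}$, free of population parameters, for the analogous estimator over combinatorial graph Laplacians. Those matrices are nonnegative combinations of the fixed rank-one matrices $(e_j-e_k)(e_j-e_k)^\TT$, and his analysis works with edge weights and effective resistances. He lists the factor $\gamma$ among the differences between that estimator and \eqref{eq-mle}. \citet{kelner2019} avoid condition number assumptions in attractive Gaussian models for another task, the recovery of a sparse graph, using other algorithms. We know of no earlier bound of this order for \eqref{eq-mle} that is uniform over $\M$.

The facts we combine are individually known. Symmetric $M$-matrices have factor width at most two \citep{boman2005}, and the cone of matrices of factor width at most two is dual to the cone of matrices whose $2\times 2$ principal submatrices are PSD \citep[see, e.g.,][]{permenter2014,blekherman2020}. Our Lemma~\ref{lem-sign} is a consequence of this. The two-line proof we give needs no factorization: it is the easy inclusion in the description of the dual cone of $\M$ by \citet[Lemma~2.1]{lauritzen2019}, applied with a rank-one matrix. The concentration step is the usual argument for the restricted isometry property \citep{baraniuk2008} at sparsity two, and the use of first-order optimality follows \citet{soloff2020}. Our contribution is the observation that these facts bound the loss directly.

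Section~\ref{sec-stein} states the theorem and compares the two proofs, Section~\ref{sec-discussion} notes some extensions, and Section~\ref{sec-proofs} gives the complete argument.

\section{Symmetrized Stein Loss: Uniform Consistency}\label{sec-stein}

Our main result holds for every nonsingular $M$-matrix. We have not tried to optimize its constants.

\begin{theorem}\label{thm-main}
Suppose the rows of $X\in\R^{n\times p}$ are i.i.d.\ $\cn(0,\truecov)$ and $\trueprec=(\truecov)^{-1}\in\M$. If $n\ge 640\log p$, then with probability at least $1-2p^{-2}$ the estimator \eqref{eq-mle} obeys
\[
\Ldiv(\estprec,\trueprec)\le 19\sqrt{\frac{\log p}{n}}.
\]
\end{theorem}

The inverse of an $M$-matrix has nonnegative entries \citep[Chap.~6]{berman1994}, so $\gamma\ge1$. Theorem~\ref{thm-main} therefore contains \eqref{eq-sgj}, with $(c_1,c_2,c_3)=(640,19,2)$. It also shows that $\log p=o(n)$ suffices for consistency no matter how quickly the correlations approach one.

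To see what has been simplified, recall the steps by which \citet{soloff2020} pass from first-order optimality to \eqref{eq-sgj}:
\begin{enumerate}[(i)]
\item They reduce to unit variances, using invariance of the loss and equivariance of the MLE.
\item They bound the loss by H\"older's inequality in the entrywise norms $\|\cdot\|_\infty$ and $\|\cdot\|_1$, followed by a lemma stating that $\|\Theta\|_1\le2\tr\Theta$ on $\M$.
\item They prove $\tr\Theta\le\gamma\ip{\Theta}{\truecov}$, using that lemma again and the nonnegativity of inverse $M$-matrices.
\item They solve the resulting inequality, which has the loss on both sides, on an event controlled by a Bernstein bound for products of correlated Gaussian variables.
\end{enumerate}
Our proof has no counterpart of (i), and Lemma~\ref{lem-sign} replaces both (ii) and (iii). Each of the two inner products in \eqref{eq-loss} is then bounded in a single line, so no inequality is left to solve. Concentration is needed only for standard normal vectors in the plane.

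The dependence on $\gamma$ is unavoidable in any argument that sees the data only through $\|S-\truecov\|_\infty$. Take $p=2$, and let $\truecov$ and $S$ have unit diagonals and off-diagonal entries $\rho\ge 0$ and $\rho+\varepsilon$, where $0<\varepsilon<1-\rho=1/\gamma$. Then $\estprec=S^{-1}$, and $\estprec\truecov$ has the eigenvalue $(1-\gamma\varepsilon)^{-1}$ in the direction $(1,-1)$. The loss diverges as $\varepsilon\uparrow1/\gamma$, although the entrywise error stays below $1/\gamma$. Such an $S$ is very unlikely, because the variance of the difference of the two variables is estimated with small \emph{relative} error. The pairwise comparison retains this information.

\section{Discussion}\label{sec-discussion}

The proof uses only two properties of $\M$: it is a convex cone, and it satisfies Lemma~\ref{lem-sign}. The data enter only through Lemma~\ref{lem-pairs}. This makes several extensions immediate.

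\medskip
\textbf{Misspecification.} When $\trueprec\notin\M$, the natural target is the population version of \eqref{eq-mle}, the \emph{attractive part} of \citet{slawski2015}. The following result removes the correlation parameter from Theorem~7 of \citet{soloff2020}.

\begin{theorem}\label{thm-mis}
Suppose the rows of $X\in\R^{n\times p}$ are i.i.d.\ $\cn(0,\truecov)$ for an arbitrary positive definite $\truecov$, and let $\Theta^\bullet$ minimize $\ip{\Theta}{\truecov}-\log\det\Theta$ over $\M$. If $n\ge640\log p$, then $\Ldiv(\estprec,\Theta^\bullet)\le19\sqrt{(\log p)/n}$ with probability at least $1-2p^{-2}$.
\end{theorem}

\textbf{Further constraints.} Theorem~\ref{thm-main} and its proof are unchanged if the minimum in \eqref{eq-mle} is taken over a closed convex subcone of $\M$ containing $\trueprec$. For example, one may impose a known pattern of zeros, or diagonal dominance.

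\medskip
\textbf{Entrywise error bounds.} For non-Gaussian data, a bound on $\|S-\truecov\|_\infty$ may be all that is available, and the argument covers this case too. If $\trueprec\in\M$ and $\truecov$ has unit diagonal, then every $2\times2$ principal submatrix of $\truecov$ has smallest eigenvalue at least $1/\gamma$. Hence \eqref{eq-pairs} below holds with $\delta=2\gamma\|S-\truecov\|_\infty$. Whenever this $\delta$ is at most $1/2$, inequality \eqref{eq-final} gives $\Ldiv(\estprec,\trueprec)\le3\gamma\|S-\truecov\|_\infty$. This recovers the deterministic inequality behind \eqref{eq-sgj}.

\section{Proofs}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-main}}

We need one probabilistic lemma and one algebraic lemma. For a symmetric $p\times p$ matrix $A$ and a pair $J=\{j,k\}$ of distinct indices, let $A_J$ be the corresponding $2\times2$ principal submatrix. We use the standard tail bound \citep[Example~2.11]{wainwright2019}
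\begin{equation}\label{eq-chi}
\PP\left(|\chi^2_n/n-1|\ge t\right)\le2e^{-nt^2/8},\qquad 0<t<1 .
\end{equation}

\begin{lemma}\label{lem-pairs}
Let $\truecov$ be positive definite and $0<\delta<1$. With probability at least $1-4p^2e^{-n\delta^2/32}$,
\begin{equation}\label{eq-pairs}
(1-\delta)\truecov_J\preceq S_J\preceq(1+\delta)\truecov_J\qquad\text{for every pair }J.
\end{equation}
\end{lemma}

\begin{proof}
Fix $J$. The matrix $W:=(\truecov_J)^{-1/2}S_J(\truecov_J)^{-1/2}$ is the sample covariance of $n$ independent $\cn(0,I_2)$ vectors, so $n\,u^\TT Wu\sim\chi^2_n$ for each unit vector $u$. By \eqref{eq-chi}, outside an event of probability at most $8e^{-n\delta^2/32}$, we have $|u^\TT Wu-1|\le\delta/2$ for the four vectors $e_1$, $e_2$ and $u_\pm:=(e_1\pm e_2)/\sqrt2$. Since $2W_{12}=u_+^\TT Wu_+-u_-^\TT Wu_-$, every entry of the $2\times2$ matrix $W-I_2$ is then at most $\delta/2$ in absolute value. Its eigenvalues thus lie in $[-\delta,\delta]$, which is \eqref{eq-pairs} for $J$. There are fewer than $p^2/2$ pairs.
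\end{proof}

\begin{lemma}\label{lem-sign}
If $A$ is symmetric and $A_J\succeq0$ for every pair $J$, then $\ip{\Theta}{A}\ge0$ for every $\Theta\in\M$.
\end{lemma}

\begin{proof}
Put $a_j:=\sqrt{A_{jj}}$. By hypothesis $A_{jk}\le a_ja_k$, with equality when $j=k$. As $\Theta_{jk}\le0$ for $j\ne k$ and $\Theta\succeq0$,
\[
\ip{\Theta}{A}\ge\sum_{j,k}\Theta_{jk}a_ja_k=a^\TT\Theta a\ge0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\delta:=\sqrt{160(\log p)/n}\le1/2$. By Lemma~\ref{lem-pairs}, the event \eqref{eq-pairs} has probability at least $1-4p^{-3}\ge1-2p^{-2}$. On this event, Lemma~\ref{lem-sign} applies to $S-(1-\delta)\truecov$ and to $(1+\delta)\truecov-S$, so
\begin{equation}\label{eq-sandwich}
(1-\delta)\ip{\Theta}{\truecov}\le\ip{\Theta}{S}\le(1+\delta)\ip{\Theta}{\truecov}\qquad\text{for all }\Theta\in\M .
\end{equation}
Because $\M$ is a convex cone, $f(t\estprec)$ is minimized over $t>0$ at $t=1$, and for $\Theta\in\M$, $f(\estprec+t\Theta)$ is minimized over $t\ge0$ at $t=0$. Differentiating in $t$ gives
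\begin{equation}\label{eq-opt}
\ip{\estprec}{S}=p\qquad\text{and}\qquad\ip{\Theta}{\estcov}\le\ip{\Theta}{S}\quad\text{for all }\Theta\in\M .
\end{equation}
Together, \eqref{eq-sandwich} and \eqref{eq-opt} bound the two inner products in \eqref{eq-loss}:
\[
\ip{\estprec}{\truecov}\le\frac{\ip{\estprec}{S}}{1-\delta}=\frac{p}{1-\delta},
\qquad
\ip{\trueprec}{\estcov}\le\ip{\trueprec}{S}\le(1+\delta)p .
\]
Therefore
\begin{equation}\label{eq-final}
\Ldiv(\estprec,\trueprec)\le\frac12\left(\frac{\delta}{1-\delta}+\delta\right)\le\frac{3\delta}{2},
\end{equation}
and $3\delta/2=\sqrt{360(\log p)/n}\le19\sqrt{(\log p)/n}$.
\end{proof}

Even the existence of $\estprec$ need not be quoted. By \eqref{eq-sandwich}, on $\M$ we have $f(\Theta)\ge\sum_j(c\lambda_j-\log\lambda_j)$, where the $\lambda_j$ are the eigenvalues of $\Theta$ and $c=(1-\delta)\lambda_{\min}(\truecov)>0$. On the event \eqref{eq-pairs}, the strictly convex function $f$ thus has compact sublevel sets in $\M$, and hence a unique minimizer. The same reasoning with $\truecov$ in place of $S$ shows that $\Theta^\bullet$ is well defined.

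\subsection{Proof of Theorem~\ref{thm-mis}}

\begin{proof}[Proof of Theorem~\ref{thm-mis}]
Take the same $\delta$ and the same event. Neither \eqref{eq-sandwich} nor \eqref{eq-opt} used the assumption $\trueprec\in\M$. Moreover, \eqref{eq-opt} also holds with $(\truecov,\Theta^\bullet,\Sigma^\bullet)$ in place of $(S,\estprec,\estcov)$, where $\Sigma^\bullet:=(\Theta^\bullet)^{-1}$. Hence
\[
\ip{\estprec}{\Sigma^\bullet}\le\ip{\estprec}{\truecov}\le\frac{p}{1-\delta},
\qquad
\ip{\Theta^\bullet}{\estcov}\le\ip{\Theta^\bullet}{S}\le(1+\delta)\ip{\Theta^\bullet}{\truecov}=(1+\delta)p,
\]
and \eqref{eq-final} follows with $\Theta^\bullet$ in place of $\trueprec$.
\end{proof}

\end{document}
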